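\documentclass[preprint,12pt]{elsarticle}
\biboptions{sort&compress}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,bm,booktabs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}{Definition}
\newproof{prf}{Proof}

\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\blam}{\bm{\lambda}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\nt}[1]{\lVert#1\rVert_2}
\newcommand{\no}[1]{\lVert#1\rVert_1}
\newcommand{\nw}[1]{\lVert#1\rVert_{1,\blam}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\begin{frontmatter}

\title{\bf Optimally Stable Restoration and Separation of Approximately Sparse Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper determines what coherence parameters can guarantee about the recovery of a noisy
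superposition of signals that are sparse in two or more general dictionaries. The answer is
governed by the largest eigenvalue $\delta$ of a small explicit matrix. If $\delta\geq1$,
recovery can be impossible even without noise. If $\delta<1$, the smallest achievable worst-case
error under noise of norm $\varepsilon$ is exactly $\varepsilon/\sqrt{1-\delta}$, and it is
attained by one convex program whose size is polynomial for any fixed number of dictionaries.
For approximately sparse signals, we find the optimal dependence on the approximation error up
to an absolute factor. For two orthonormal bases with mutual coherence $\mu$, the admissible
total sparsity rises from the bound $2/(3\mu)$ of Studer and Baraniuk, past the noiseless
basis-pursuit limit $(\sqrt2-1/2)/\mu$, to the uniqueness limit $1/\mu$. When the individual
sparsity levels are known, a weighted basis pursuit already attains the optimal recovery condition.
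\end{abstract}

\begin{keyword}
Sparse signal recovery \sep signal separation \sep deterministic recovery guarantees \sep
coherence \sep optimal recovery \sep semidefinite programming
\end{keyword}
\end{frontmatter}

\section{Introduction}

We study the estimation of a coefficient vector $\mb w\in\mathbb C^N$ from
\begin{align}\label{eq:model}
\mb z=\mb D_1\mb w_1+\cdots+\mb D_L\mb w_L+\mb n=\mb D\mb w+\mb n .
\end{align}
Here $\mb D=[\,\mb D_1\cdots\mb D_L\,]$ concatenates $L$ known dictionaries
$\mb D_k\in\mathbb C^{M\times N_k}$ with unit-norm columns, and $\mb w$ stacks the exactly or
approximately sparse vectors $\mb w_k$. The noise obeys $\nt{\mb n}\leq\varepsilon$ and is
otherwise unrestricted. The case $L=2$, written $\mb z=\mb A\mb x+\mb B\mb e+\mb n$, is the
model of Studer and Baraniuk~\cite{SB}.

\subsection{Applications for the model \eqref{eq:model}}

Two kinds of tasks lead to \eqref{eq:model}; see \cite{SB,SKPB} for many instances.
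\begin{itemize}
\item \emph{Restoration:} One summand is a signal, and the others describe damage such as clicks,
hum, or missing samples. The positions of the damage may or may not be known.
\item \emph{Separation:} All summands are of interest, as with the texture and cartoon layers of
an image. Typically, no support set is known.
\end{itemize}
Coherence parameters are easy to compute, which makes them a convenient basis for certifying
recovery in advance. We ask for the strongest certificate they can provide, and whether a
tractable method achieves it.

\subsection{Contributions}

We improve the separation theorem \cite[Thm.~4]{SB} to an optimal statement.
\begin{enumerate}
\item We give a necessary and sufficient recovery condition and the exact optimal noise
constant, both attained by a convex program (Theorem~\ref{thm:main}). The result holds for all
coherence parameters and any $L$, with or without support-set knowledge.
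\item We determine the optimal constant in front of the sparse approximation error within a
factor of $24$ (Theorem~\ref{thm:approx}).
\item We show that weighted basis pursuit reaches the optimal condition if the sparsity of each
$\mb w_k$ is known (Theorem~\ref{thm:wbp}). With equal weights, the same theorem answers the
question from \cite{SB} of whether noise forces a stricter condition for two orthonormal bases
(ONBs). It does not.
\end{enumerate}
Optimality always refers to the worst case over all dictionaries with the given coherence bounds,
in any ambient dimension $M$.

\subsection{Notation}

The columns of $\mb D$ are $\mb d_1,\ldots,\mb d_N$, those of $\mb D_k$ have indices in
$\mc I_k$, and $\mb G=\mb D^H\mb D$. Let $\bmu=[\mu_{k\ell}]$ be a symmetric non-negative
$L\times L$ matrix. The class $\DD(\bmu)$ consists of all $\mb D$ with unit-norm columns and
\begin{align*}
|\mb d_i^H\mb d_j|\leq\mu_{k\ell}\qquad\text{for all }i\in\mc I_k,\ j\in\mc I_\ell,\ i\neq j .
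\end{align*}
Its members with block sizes $\mb N=(N_1,\ldots,N_L)$, $N_k\geq1$, form $\DD(\bmu,\mb N)$.
We put $\mu_d=\max_{k,\ell}\mu_{k\ell}$. For $L=2$ we write $\mu_a,\mu_b,\mu_m$ for
$\mu_{11},\mu_{22},\mu_{12}$, and $n_x,n_e$ for the two sparsity levels.

A \emph{profile} is a vector $\mb s$ of $L$ non-negative integers, and $|\mb s|=\sum_ks_k$.
A vector is \emph{$\mb s$-sparse} if it has at most $s_k$ nonzero entries in each $\mc I_k$.
The vector $\mb w_{\mc W}$ agrees with $\mb w$ on $\mc W$ and is zero elsewhere.
Inequalities and minima of vectors are entrywise, $\preceq$ is the positive-semidefinite (PSD)
order, $\rho(\cdot)$ is the spectral radius, and $[x]^+=\max\{x,0\}$. A \emph{decoder} is any map
$\mb z\mapsto\hat{\mb w}$. It may depend on $\mb D$ and $\varepsilon$.

\subsection{Synopsis}

Section~\ref{sec:prior} reviews earlier guarantees, and Section~\ref{sec:main} states the new
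ones. Section~\ref{sec:ric} presents the underlying restricted isometry bounds and compares the
recovery conditions. A numerical illustration follows in Section~\ref{sec:example}, and
Section~\ref{sec:conc} concludes. The appendices contain the proofs.

\section{Relevant Prior Art}\label{sec:prior}

\subsection{Perfectly sparse signals and noiseless measurements}

For two ONBs, Elad and Bruckstein \cite{EB} showed that a representation with $n_w=n_x+n_e$
terms is the unique sparsest one if $n_w<1/\mu_m$. They also showed that basis pursuit (BP),
i.e., $\ell_1$-norm minimization, finds it if
\begin{align}\label{eq:EB}
2\mu_m^2n_xn_e+\mu_m\max\{n_x,n_e\}<1,
\end{align}
and in particular if $n_w<(\sqrt2-1/2)/\mu_m$. Feuer and Nemirovski \cite{FN} proved that this
is tight for BP. Corresponding pairs of conditions, one for uniqueness and a stricter one for
BP, are known for $L$ ONBs \cite{GN,Tropp}, two general dictionaries \cite{KDB,SKPB}, and $L$
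general dictionaries \cite{LZ}. Dragotti and Lu \cite{DL} highlighted the gap between uniqueness
and efficient recovery. They closed it by Prony's method for the Fourier--identity pair and
related structured pairs.

\subsection{Approximately sparse signals and noisy measurements}

For one dictionary with coherence $\mu$ and $\delta=\mu(2n_w-1)<1$, combinatorial search with
noise tolerance $\varepsilon$ recovers $n_w$-sparse vectors with error at most
$2\varepsilon/\sqrt{1-\delta}$ \cite{DET}. BP denoising is stable under the same sharp condition,
with an error bound proportional to $\varepsilon/(1-\delta)$ \cite{CWX}. For two dictionaries,
our starting point is the following result.

\begin{thm}[BP separation {\cite[Thm.~4]{SB}}]\label{thm:SB}
Let $L=2$, $\mu_b\leq\mu_a$, and $\varepsilon\leq\eta$, and let $\mc W$ index the $n_w$ entries of
$\mb w$ that are largest in magnitude. If
\begin{align}\label{eq:SB}
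n_w<\max\left\{\frac{2(1+\mu_a)}{\mu_a+2\mu_d+\sqrt{\mu_a^2+\mu_m^2}},\
\frac{1+\mu_d}{2\mu_d}\right\},
\end{align}
then a minimizer $\hat{\mb w}$ of $\no{\tilde{\mb w}}$ subject to
$\nt{\mb z-\mb D\tilde{\mb w}}\leq\eta$ satisfies
$\nt{\hat{\mb w}-\mb w}\leq C_7(\varepsilon+\eta)+C_8\no{\mb w-\mb w_{\mc W}}$, where $C_7$ and
$C_8$ depend only on $n_w$ and the coherence parameters.
\end{thm}

For two ONBs and small $\mu_m$, \eqref{eq:SB} reads $n_w<2/(3\mu_m)$. The condition was carried
over to analysis-type separation in \cite{ASPB}. Guarantees in terms of restricted isometry
constants (RICs), for an $\ell_1$ program with a balancing parameter, appear in \cite{LCG}.
Weighted $\ell_1$ minimization for blocks of unequal sparsity was analyzed for random matrices
in \cite{KXAH}.

\subsection{Lipschitz extensions and convex relaxations}

If $\mb D$ has a Lipschitz inverse on the image of the sparse vectors, Kirszbraun's theorem
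extends that inverse to a decoder with the same Lipschitz constant; see \cite{WV} for the use of
this theorem in compressive sensing. Such extensions can be written in terms of a convex
envelope \cite{ALM}, but that envelope involves all support sets. Our decoder is a tractable
substitute for this construction. It draws on disjunctive and lift-and-project formulations
\cite{Balas,SA}, and on the principle that a low-degree proof of identifiability yields a
semidefinite algorithm \cite{BS}. Other semidefinite relaxations of sparse regression are
studied in \cite{AG,CL}. We are not aware of an earlier tractable decoder that attains the optimal
coherence-based noise constant, even for $L=1$.

\section{Main Results}\label{sec:main}

For a profile $\mb t$, define the symmetric $L\times L$ matrix $\mb K(\mb t)$ and its largest
eigenvalue by
\begin{align}\label{eq:K}
[\mb K(\mb t)]_{k,\ell}=\begin{cases}\mu_{kk}[t_k-1]^+,&k=\ell,\\
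\mu_{k\ell}\sqrt{t_kt_\ell},&k\neq\ell,\end{cases}
\qquad\delta(\mb t)=\lambda_{\max}(\mb K(\mb t)).
\end{align}
The entries of $\mb K(\mb t)$ are non-negative and non-decreasing in $\mb t$, so the same is true
of $\delta(\mb t)$. For an integer $m$, we put $\delta_m=\max_{|\mb t|\leq m}\delta(\mb t)$.

\subsection{Lifted separation: Arbitrary knowledge of the sparsity levels}

We describe prior knowledge by a finite set $\mc S$ of profiles, at least one of them nonzero.
Let $\Sigma_{\mc S}$ be the set of vectors that are $\mb s$-sparse for some $\mb s\in\mc S$, and
let
\begin{align*}
\delta_{\mc S}=\max_{\mb s,\mb s'\in\mc S}\delta\big(\min\{\mb s+\mb s',\mb N\}\big).
\end{align*}
Known sparsity levels correspond to $\mc S=\{\mb s\}$. If only the total sparsity $n_w$ is known,
we take $\mc S=\{\mb s:|\mb s|=n_w\}$. Then $\delta_{\mc S}\leq\delta_{2n_w}$, with equality if
all $N_k\geq2n_w$. If the support of $\mb w_k$ is known, we delete the other columns of
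$\mb D_k$, so that $N_k=s_k$.

The decoder works with a relaxation of the matrices
\begin{align*}
\mb Z_{\mb v}=\begin{bmatrix}1&\mb v^H\\ \mb v&\mb v\mb v^H\end{bmatrix},
\qquad\mb v\in\Sigma_{\mc S},
\end{align*}
whose rows and columns are numbered $0,\ldots,N$. For $\mc Q\subseteq\{1,\ldots,N\}$, let
$\mb Z[\mc Q]$ be the principal submatrix of $\mb Z$ on $\{0\}\cup\mc Q$. We abbreviate
$\mb Z[\{i\}]$ to $\mb Z[i]$.

\begin{defi}[Lifted sparsity cone]
A Hermitian $(N+1)\times(N+1)$ matrix $\mb Z$ belongs to $\mc K_{\mb s}$ if, for every $\mc Q$ with
one or two elements and every $\mc J\subseteq\mc Q$, there is a matrix $\mb Z^{\mc Q}_{\mc J}$
indexed by $\{0\}\cup\mc Q$ such that:
\begin{itemize}
\item[(K1)] $\mb Z^{\mc Q}_{\mc J}$ is PSD, and its rows and columns in $\mc Q\setminus\mc J$
are zero;
\item[(K2)] $\sum_{\mc J\subseteq\mc Q}\mb Z^{\mc Q}_{\mc J}=\mb Z[\mc Q]$;
\item[(K3)] $\sum_{j\in\mc I_\ell}\mb Y_{ij}\preceq s_\ell\,\mb Z[i]$ for all $i$ and $\ell$, where
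$\mb Y_{ij}=\sum_{\mc J\ni j}\mb Z^{\{i,j\}}_{\mc J}[i]$.
\end{itemize}
The sum in (K3) includes $j=i$ when $i\in\mc I_\ell$.
\end{defi}

The set $\mc K_{\mb s}$ is a convex cone, and it contains $\mb Z_{\mb v}$ for every
$\mb s$-sparse $\mb v$. To see the latter, take $\mb Z^{\mc Q}_{\mc J}=\mb Z_{\mb v}[\mc Q]$ for
$\mc J=\mc Q\cap\supp(\mb v)$ and zero for all other $\mc J$. Then $\mb Y_{ij}$ equals
$\mb Z_{\mb v}[i]$ if $v_j\neq0$ and vanishes otherwise, so (K3) merely counts nonzero entries.

For a parameter $\gamma>0$, \emph{lifted separation} is the program
\begin{align*}
(\text{L-SEP})\quad\left\{\begin{array}{ll}
\text{minimize}&\Phi(\mb Z)=\nt{\mb z-\mb D\mb y}^2+
\tr\!\big((\mb G-\gamma\mb I)(\mb X-\mb y\mb y^H)\big)\\[1mm]
\text{subject to}&\mb Z=\begin{bmatrix}1&\mb y^H\\ \mb y&\mb X\end{bmatrix}\in
\displaystyle\sum_{\mb s\in\mc S}\mc K_{\mb s},
\end{array}\right.
\end{align*}
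where the sum of cones is a Minkowski sum. The terms $\mb y^H\mb G\mb y$ cancel, which leaves
\begin{align}\label{eq:Phi}
\Phi(\mb Z)=\nt{\mb z}^2-2\operatorname{Re}(\mb z^H\mb D\mb y)
+\tr\!\big((\mb G-\gamma\mb I)\mb X\big)+\gamma\nt{\mb y}^2 .
\end{align}
Thus L-SEP is convex. It has $O(|\mc S|N^2)$ variables and semidefinite constraints of order at
most three. For two dictionaries and known total sparsity, $|\mc S|=n_w+1$. The output
$\hat{\mb w}$ is the $\mb y$-part of a minimizer. To avoid assuming that a minimizer exists, we
define $\hat{\mb w}$ as the limit of $\mb y$ along any minimizing sequence.

\begin{thm}[Lifted separation]\label{thm:main}
Let $\delta=\delta_{\mc S}$.
\begin{itemize}
\item[(a)] Suppose that $\delta<1$, $0<\gamma\leq1-\delta$, and $\mb D\in\DD(\bmu,\mb N)$. For
every $\mb z$, the output of L-SEP is well defined and satisfies
\begin{align}\label{eq:main}
\nt{\hat{\mb w}-\mb v}\leq\frac{\nt{\mb z-\mb D\mb v}}{\sqrt\gamma}
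\qquad\text{for all }\mb v\in\Sigma_{\mc S}.
\end{align}
In particular, for $\gamma=1-\delta$ and $\mb w\in\Sigma_{\mc S}$ in \eqref{eq:model}, the error is
at most $\varepsilon/\sqrt{1-\delta}$.
\item[(b)] If $\delta<1$, there is a $\mb D\in\DD(\bmu,\mb N)$ on which, for every $\varepsilon$,
every decoder has error at least $\varepsilon/\sqrt{1-\delta}$ for some $\mb w\in\Sigma_{\mc S}$
and $\nt{\mb n}\leq\varepsilon$.
\item[(c)] If $\delta\geq1$, there are a $\mb D\in\DD(\bmu,\mb N)$ and distinct
$\mb w,\mb w'\in\Sigma_{\mc S}$ with $\mb D\mb w=\mb D\mb w'$.
\end{itemize}
\end{thm}
\begin{prf}
See \ref{app:main}.
\end{prf}

We record three observations.
\begin{itemize}
\item L-SEP does not use $\varepsilon$, yet it matches a lower bound that allows the decoder to
know $\varepsilon$.
\item The program need not be solved exactly. A feasible point whose objective value is within
$\xi$ of the infimum has $\nt{\mb y-\hat{\mb w}}\leq\sqrt{\xi/\gamma}$; see \eqref{eq:growth}.
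\item For $L=2$ and $\mu_a=\mu_b=0<\mu_m$, every member of $\DD(\bmu)$ can be completed to a pair
of ONBs in $\DD(\bmu)$ (\ref{app:onb}). When the block sizes are not prescribed, all our lower
bounds therefore hold for pairs of complete ONBs.
\end{itemize}

\subsection{Lifted separation: Approximately sparse signals}

Let $\mb w$ be arbitrary, let $\mc W$ index its $n_w$ entries of largest magnitude, and suppose
that $\delta=\delta_{2n_w}<1$. Take $\mc S=\{\mb s:|\mb s|=n_w\}$, $\gamma=1-\delta$, and
$\mb v=\mb w_{\mc W}$ in \eqref{eq:main}. Since $\nt{\mb D\mb r}\leq\no{\mb r}$ for all $\mb r$,
we obtain
\begin{align}\label{eq:simple}
\nt{\hat{\mb w}-\mb w}\leq\frac{\varepsilon}{\sqrt{1-\delta}}
+\Big(1+\frac1{\sqrt{1-\delta}}\Big)\no{\mb w-\mb w_{\mc W}} .
\end{align}
This is a bound of the type in Theorem~\ref{thm:SB}, under the optimal condition and with the
optimal noise constant. Allowing the decoder some additional nonzero entries costs a factor
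$\sqrt2$ in the first term and gives the second term its optimal order.

\begin{thm}[Approximately sparse signals]\label{thm:approx}
Let $\bmu\neq\mb 0$, $n_w\geq1$, and $\delta=\delta_{2n_w}<1$. Define
\begin{align*}
C_*=\min\left\{\frac1{\sqrt{1-\delta}},\ \frac{\sqrt{\delta/n_w}}{1-\delta}\right\},\qquad
m=\left\lfloor\frac{(2n_w-1)(1-\delta)}{4\delta}\right\rfloor .
\end{align*}
\begin{itemize}
\item[(a)] For every $\mb D\in\DD(\bmu)$, L-SEP with $\mc S=\{\mb s:|\mb s|=\min\{n_w+m,N\}\}$ and
$\gamma=(1-\delta)/2$ satisfies, for all $\mb w$ and $\nt{\mb n}\leq\varepsilon$,
\begin{align*}
\nt{\hat{\mb w}-\mb w}\leq\sqrt{\frac2{1-\delta}}\;\varepsilon+6\,C_*\no{\mb w-\mb w_{\mc W}} .
\end{align*}
\item[(b)] There is a $\mb D\in\DD(\bmu)$ with the following property. If a decoder achieves
$\nt{\hat{\mb w}-\mb w}\leq C\no{\mb w-\mb w_{\mc W}}$ for all $\mb w$ in the absence of noise,
then $C\geq C_*/4$.
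\end{itemize}
\end{thm}
\begin{prf}
See \ref{app:approx}.
\end{prf}

\subsection{Weighted BP separation: Known sparsity levels}

If the profile $\mb s$ is known, the optimal recovery condition can be reached without lifting.
For positive weights $\blam=(\lambda_1,\ldots,\lambda_L)^T$, put
$\nw{\mb w}=\sum_k\lambda_k\no{\mb w_k}$. Define the $L\times L$ matrix $\mb P$ and, if
$\rho(\mb P)<1$, the number $\theta$ by
\begin{align*}
[\mb P]_{k,\ell}=\frac{s_k\,\mu_{k\ell}}{1+\mu_{kk}},\qquad
\theta=\max_\ell\frac{[\blam^T(\mb I-\mb P)^{-1}\mb P]_\ell}{\lambda_\ell}.
\end{align*}
The requirement $\theta<1$ below is a weighted form of the Neumann-series estimates for Tropp's
exact recovery condition in \cite{Tropp,KDB,LZ}.

\begin{thm}[Weighted BP separation]\label{thm:wbp}
Let $\mb D\in\DD(\bmu)$ and $\varepsilon\leq\eta$, and let $\mc W$ be any set with
$|\mc W\cap\mc I_k|\leq s_k$ for all $k$. If $\rho(\mb P)<1$ and $\theta<1$, then every solution
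$\hat{\mb w}$ of
\begin{align*}
(\textup{W-SEP})\qquad\text{minimize }\nw{\tilde{\mb w}}\quad\text{subject to }
\nt{\mb z-\mb D\tilde{\mb w}}\leq\eta
\end{align*}
satisfies
\begin{align*}
\nt{\hat{\mb w}-\mb w}\leq\Big(1+C\sqrt{2\textstyle\sum_k\lambda_k^2s_k}\Big)(\varepsilon+\eta)
+C\nw{\mb w-\mb w_{\mc W}},
\end{align*}
where $C=2\chi(1+\theta)/(1-\theta)$ and
$\chi=\max_{k,\ell}\sqrt{\mu_{k\ell}/(\lambda_k\lambda_\ell)}$. Moreover, if $\delta(2\mb s)<1$,
then $\rho(\mb P)<1/2$, and for any $r\in(\rho(\mb P),1/2)$ the weights
$\blam^T=\mb 1^T(\mb I-\mb P/r)^{-1}$ give $\theta\leq r/(1-r)<1$.
\end{thm}
\begin{prf}
See \ref{app:wbp}.
\end{prf}

For two ONBs and $n_x,n_e\geq1$, the vector $\blam=(n_x^{-1/2},n_e^{-1/2})^T$ is a left
eigenvector of $\mb P$ with eigenvalue $\mu_m\sqrt{n_xn_e}$. Minimizing
$\no{\mb x}/\sqrt{n_x}+\no{\mb e}/\sqrt{n_e}$ is therefore stable whenever $4\mu_m^2n_xn_e<1$,
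which is the optimal condition.

With equal weights, W-SEP is the program of Theorem~\ref{thm:SB}. For two ONBs, put
$\zeta=\mu_m^2n_xn_e$ and $a=\mu_m\max\{n_x,n_e\}$. If $\zeta<1$, inverting the $2\times2$ matrix
$\mb I-\mb P$ gives $\theta=(a+\zeta)/(1-\zeta)$, so that $\theta<1$ is exactly \eqref{eq:EB}.
For every split $n_w=n_x+n_e$ we have
\begin{align*}
a+2\zeta=a+2a(\mu_mn_w-a)\leq(1+2\mu_mn_w)^2/8 .
\end{align*}
Hence BP separation is stable throughout $n_w<(\sqrt2-1/2)/\mu_m$, with
$C\leq4\sqrt{\mu_m}/\big(1-(1+2\mu_mn_w)^2/8\big)$. The loss to $2/(3\mu_m)$ in \cite{SB} thus
stems from the proof. It is a standard fact that the null space property implies stability with
dictionary-dependent constants \cite[Ch.~4]{FR}; the constants here depend only on the coherence
and the sparsity.

\section{Coherence-based Bounds on Restricted Isometry Constants}\label{sec:ric}

\subsection{RIC bounds for sparse vectors and for the lifted cones}

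The quantity $\delta(\mb t)$ is a bound on the RIC for $\mb t$-sparse vectors, and it cannot be
improved as long as it is at most one.

\begin{lem}[RIC bound for $\mb D$]\label{lem:ric}
If $\mb D\in\DD(\bmu)$ and $\mb v$ is $\mb t$-sparse, then
$\big|\nt{\mb D\mb v}^2-\nt{\mb v}^2\big|\leq\delta(\mb t)\nt{\mb v}^2$. Conversely, for
$\mb 0\neq\mb t\leq\mb N$, there are a $\mb D\in\DD(\bmu,\mb N)$ and a $\mb t$-sparse unit vector
$\mb h$ with $\nt{\mb D\mb h}^2=[1-\delta(\mb t)]^+$.
\end{lem}

The main step towards Theorem~\ref{thm:main} is that this bound survives the lifting without any
loss. For Hermitian $\mb Z,\mb Z'$, define the $N\times N$ matrix $\mb V(\mb Z,\mb Z')$ with
entries
\begin{align}\label{eq:V}
V_{ij}(\mb Z,\mb Z')=Z_{ij}Z'_{00}+Z_{00}Z'_{ij}-Z_{i0}Z'_{0j}-Z'_{i0}Z_{0j}.
\end{align}
This expression is bilinear over the reals, and
$\mb V(\mb Z_{\mb v},\mb Z_{\mb v'})=(\mb v-\mb v')(\mb v-\mb v')^H$.

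\begin{lem}[RIC bound for the lifted cones]\label{lem:lift}
Let $\mb D\in\DD(\bmu,\mb N)$, $\mb Z\in\mc K_{\mb s}$, $\mb Z'\in\mc K_{\mb s'}$, and
$\mb t=\min\{\mb s+\mb s',\mb N\}$. Then $\mb V=\mb V(\mb Z,\mb Z')$ satisfies $\tr\mb V\geq0$ and
\begin{align*}
|\tr(\mb G\mb V)-\tr\mb V|\leq\delta(\mb t)\tr\mb V .
\end{align*}
\end{lem}

Both lemmas are proved in \ref{app:main}.

\subsection{Comparison of the recovery guarantees}

Let $L=2$ and, as in \cite{SB}, $f(u,v)=[1-\mu_a(u-1)]^+[1-\mu_b(v-1)]^+$. For $t_1,t_2\geq1$,
the matrix $\mb I-\mb K(\mb t)$ is positive definite exactly when $t_1t_2\mu_m^2<f(t_1,t_2)$.
This gives Table~\ref{tab:summary}. The two restoration conditions of \cite{SB} turn out to be
optimal for all coherence parameters, whereas the separation condition is not. The conditions in
the last two rows are uniqueness conditions that follow from the uncertainty relation of
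\cite{KDB}. What is new in those rows is that a tractable and stable decoder attains them.

\begin{table}[t]
\centering\small
\caption{Necessary and sufficient conditions for two dictionaries ($n_x,n_e\geq1$, block sizes
unrestricted). In every row, Theorem~\ref{thm:main} also gives the optimal noise constant for the
stacked vector $\mb w$.}\label{tab:summary}
\vspace{2mm}
\begin{tabular}{lcc}
\toprule
Prior knowledge&Recovery condition&Attained stably by\\
\midrule
Both supports&$n_xn_e\mu_m^2<f(n_x,n_e)$&\cite[Thm.~2]{SB}\\
Support of $\mb e$&$2n_xn_e\mu_m^2<f(2n_x,n_e)$&\cite[Thm.~3]{SB}\\
$n_x$ and $n_e$&$4n_xn_e\mu_m^2<f(2n_x,2n_e)$&Theorems~\ref{thm:main} and \ref{thm:wbp}\\
$n_w$ only&$\delta_{2n_w}<1$&Theorems~\ref{thm:main} and \ref{thm:approx}\\
\bottomrule
\end{tabular}
\end{table}

The last row has a closed form in the following cases.
\begin{itemize}
\item \emph{Two ONBs:} Here $\delta(\mb t)=\mu_m\sqrt{t_1t_2}$ and $\delta_{2n_w}=\mu_mn_w$. The
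condition is $n_w<1/\mu_m$, and the optimal error is $\varepsilon/\sqrt{1-\mu_mn_w}$.
\item \emph{Two dictionaries with $\mu_a=\mu_b\leq\mu_m$:} For $\mb t=(n_w+u,n_w-u)$ with
$|u|<n_w$,
\begin{align*}
\delta(\mb t)=\mu_a(n_w-1)+\sqrt{\mu_m^2n_w^2-(\mu_m^2-\mu_a^2)u^2},
\end{align*}
while $|u|=n_w$ gives $\mu_a(2n_w-1)$. The maximum is at $u=0$, so the condition is
$n_w<(1+\mu_a)/(\mu_a+\mu_m)$.
\end{itemize}
For $L$ ONBs with mutual coherence $\mu$, the matrix $\mb I-\mb K(\mb t)$ is a rank-one
perturbation of $\diag(1+\mu t_k)$. Hence $\delta(\mb t)<1$ means
$\sum_k\mu t_k/(1+\mu t_k)<1$. By concavity, L-SEP is stable up to the uniqueness bound
$n_w<L/(2(L-1)\mu)$ of Gribonval and Nielsen \cite{GN}.

\section{Application Example}\label{sec:example}

The audio example in \cite{SB} uses the $1024$-point discrete cosine basis together with the
identity basis, so that $\mu_a=\mu_b=0$ and we may take $\mu_m=1/\sqrt{512}$. We evaluate the
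guarantees for these parameters; no simulations are involved.

Theorem~\ref{thm:SB} covers $n_w\leq15$, and Theorem~\ref{thm:wbp} extends this to $n_w\leq20$
for the same algorithm. Theorem~\ref{thm:main} covers $n_w\leq22$, and nothing larger follows from
the coherence parameters alone. For perfectly sparse vectors with $n_w=10$, $15$, and $22$, the
error of L-SEP is at most $1.34\,\varepsilon$, $1.73\,\varepsilon$, and $6.01\,\varepsilon$,
respectively.

The gain is larger for known, unbalanced sparsity levels. With $n_e=2$ clicks per block,
\eqref{eq:SB} admits $n_x\leq13$ and \eqref{eq:EB} admits $n_x\leq19$. Both W-SEP and L-SEP admit
$n_x\leq63$.

\section{Conclusions}\label{sec:conc}

For deterministic, coherence-based restoration and separation, uniqueness and stable recovery by
convex programming hold under one and the same condition. In that range, a convex program also
attains the smallest possible worst-case noise amplification.

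Two questions remain open. We have determined the constant for the approximation error only up to
an absolute factor. In addition, if only the total sparsity is known, L-SEP uses
$\binom{n_w+L-1}{L-1}$ cones, and we do not know whether the same guarantee is available at a cost
that is polynomial in $L$ as well.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

We first prove the two lemmas, and then the upper and lower bounds.

\subsection{Prerequisites and proof of Lemma~\ref{lem:ric}}

For $\mb t\neq\mb 0$, divide $|\mb t|$ indices into groups of sizes $t_1,\ldots,t_L$, and let
$k(i)$ be the group of $i$. Let $\mb H(\mb t)$ be the $|\mb t|\times|\mb t|$ matrix with zero
diagonal and off-diagonal entries $\mu_{k(i)k(j)}$. In the orthonormal basis of normalized group
indicators, $\mb H(\mb t)$ acts on group-wise constant vectors as $\mb K(\mb t)$, with the zero rows
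and columns of empty groups removed. On the orthogonal complement, its eigenvalues are of the form
$-\mu_{kk}\leq0$. Hence
\begin{align}\label{eq:H}
\lambda_{\max}(\mb H(\mb t))=\delta(\mb t).
\end{align}

Let $\mb v$ be $\mb t$-sparse, and let $\mb u$ list the moduli of its nonzero entries, padded with
zeros to the group sizes. Then
$|\mb v^H(\mb G-\mb I)\mb v|\leq\mb u^T\mb H(\mb t)\mb u\leq\delta(\mb t)\nt{\mb v}^2$.

For the converse, we generalize the simplex example of \cite{CWX}. By \eqref{eq:H}, the matrix
$\mb I-\mb H(\mb t)/\max\{1,\delta(\mb t)\}$ is PSD with unit diagonal and smallest eigenvalue
$[1-\delta(\mb t)]^+$. It is therefore the Gram matrix of $|\mb t|$ unit vectors that obey the
coherence bounds. Take $\mb h$ to be a unit eigenvector for that eigenvalue. Any missing columns
are supplied by orthonormal vectors in additional dimensions, and $\mb h$ is extended by zeros.
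This proves Lemma~\ref{lem:ric}.

\subsection{Proof of Lemma~\ref{lem:lift}}

\paragraph{Rank-one terms}
The expression \eqref{eq:V} makes sense for any two matrices whose index sets contain $0$, $i$,
and $j$. Multiplying out shows that
\begin{align}\label{eq:rankone}
V_{ij}(\mb p\mb p^H,\mb q\mb q^H)=(p_iq_0-p_0q_i)\,\overline{(p_jq_0-p_0q_j)} .
\end{align}
By bilinearity, $V_{ii}$ is non-negative on every pair of PSD matrices. Since $\mb Z[i]$ and
$\mb Z'[i]$ are PSD by (K1) and (K2), we have $V_{ii}\geq0$ and $\tr\mb V\geq0$.

\paragraph{Bounding one entry}
Fix $\mc Q=\{i,j\}$, where $i=j$ is allowed. Decompose each $\mb Z^{\mc Q}_{\mc J}$ into PSD
rank-one terms. By (K1) and (K2), this gives $\mb Z[\mc Q]=\sum_r\mb p^r(\mb p^r)^H$, where each
$\mb p^r$ carries the label $\mc J_r$ of the matrix it came from and vanishes on
$\mc Q\setminus\mc J_r$. In the same way, $\mb Z'[\mc Q]=\sum_u\mb q^u(\mb q^u)^H$ with labels
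$\mc J'_u$. Put $\Delta_i^{ru}=p^r_iq^u_0-p^r_0q^u_i$, and likewise for $j$. By \eqref{eq:rankone},
\begin{align*}
V_{ij}=\sum_{r,u}\Delta_i^{ru}\,\overline{\Delta_j^{ru}},\qquad
V_{ii}=\sum_{r,u}|\Delta_i^{ru}|^2 .
\end{align*}
Using the same decompositions for both orders of $i$ and $j$, define
\begin{align*}
b_{ij}=\sum_{r,u:\ j\in\mc J_r\cup\mc J'_u}|\Delta_i^{ru}|^2 .
\end{align*}
Now $\Delta_i^{ru}=0$ unless $i\in\mc J_r\cup\mc J'_u$, and the same holds for $j$. So only pairs
$(r,u)$ with both $i$ and $j$ in $\mc J_r\cup\mc J'_u$ contribute to $V_{ij}$. With the
Cauchy--Schwarz inequality, we conclude that
\begin{align}\label{eq:b}
|V_{ij}|\leq\sqrt{b_{ij}b_{ji}},\qquad b_{ii}=V_{ii},\qquad b_{ij}\leq V_{ii}.
\end{align}

\paragraph{Using the sparsity constraints}
Bound the sum that defines $b_{ij}$ by its part with $j\in\mc J_r$ plus its part with
$j\in\mc J'_u$. By \eqref{eq:rankone}, this reads
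\begin{align*}
b_{ij}\leq V_{ii}(\mb Y_{ij},\mb Z'[i])+V_{ii}(\mb Z[i],\mb Y'_{ij}),
\end{align*}
where $\mb Y'_{ij}$ is the matrix of (K3) for $\mb Z'$. Summing over $j\in\mc I_\ell$, and using
(K3) together with the non-negativity of $V_{ii}$ on PSD pairs, gives
$\sum_{j\in\mc I_\ell}b_{ij}\leq(s_\ell+s'_\ell)V_{ii}$. By \eqref{eq:b}, this sum is also at most
$N_\ell V_{ii}$, and the term $j=i$, if present, equals $V_{ii}$. For $i\in\mc I_k$ we thus have
\begin{align}\label{eq:rows}
\sum_{j\in\mc I_\ell}b_{ij}\leq t_\ell V_{ii}\quad(\ell\neq k),\qquad
\sum_{j\in\mc I_k\setminus\{i\}}b_{ij}\leq[t_k-1]^+V_{ii}.
\end{align}

\paragraph{Summing over all entries}
Let $e_k=(\sum_{i\in\mc I_k}V_{ii})^{1/2}$. By \eqref{eq:b}, the Cauchy--Schwarz inequality, and
\eqref{eq:rows},
\begin{align*}
\sum_{\substack{i\in\mc I_k,\,j\in\mc I_\ell\\ i\neq j}}|V_{ij}|\leq
\begin{cases}\sqrt{t_kt_\ell}\;e_ke_\ell,&k\neq\ell,\\ [t_k-1]^+e_k^2,&k=\ell.\end{cases}
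\end{align*}
Since $\mb G$ has unit diagonal, it follows that
\begin{align*}
|\tr(\mb G\mb V)-\tr\mb V|\leq\sum_{i\neq j}|G_{ji}||V_{ij}|
\leq\sum_{k,\ell}[\mb K(\mb t)]_{k,\ell}\,e_ke_\ell\leq\delta(\mb t)\sum_ke_k^2 .
\end{align*}
As $\sum_ke_k^2=\tr\mb V$, Lemma~\ref{lem:lift} follows.

\subsection{Bounding the recovery error}

\paragraph{The objective is non-negative}
Let $\mb Z=\sum_{\mb s\in\mc S}\mb Z^{\mb s}$ be feasible, with $\mb Z^{\mb s}\in\mc K_{\mb s}$.
By \eqref{eq:V} and bilinearity,
\begin{align*}
2(\mb X-\mb y\mb y^H)=\mb V(\mb Z,\mb Z)=\sum_{\mb s,\mb s'\in\mc S}
\mb V(\mb Z^{\mb s},\mb Z^{\mb s'}).
\end{align*}
By Lemma~\ref{lem:lift}, each summand $\mb V$ satisfies
$\tr((\mb G-\gamma\mb I)\mb V)\geq(1-\delta-\gamma)\tr\mb V\geq0$. Hence
$\Phi(\mb Z)\geq\nt{\mb z-\mb D\mb y}^2$, and the infimum $\Phi^*$ of L-SEP is non-negative.

\paragraph{Quadratic growth}
By \eqref{eq:Phi}, $\Phi$ is an affine function plus $\gamma\nt{\mb y}^2$. For feasible
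$\mb Z,\mb Z'$ and $0<\tau<1$, this gives
\begin{align}
\Phi^*&\leq\Phi\big((1-\tau)\mb Z+\tau\mb Z'\big)\notag\\
&=(1-\tau)\Phi(\mb Z)+\tau\Phi(\mb Z')-\gamma\tau(1-\tau)\nt{\mb y-\mb y'}^2 .\label{eq:strong}
\end{align}
Taking $\tau=1/2$ shows that the $\mb y$-parts of every minimizing sequence form a Cauchy sequence,
and that all such sequences have the same limit $\hat{\mb w}$. Now let $\mb Z$ run through a
minimizing sequence in \eqref{eq:strong}, divide by $\tau$, and let $\tau\to0$. We obtain
\begin{align}\label{eq:growth}
\gamma\nt{\hat{\mb w}-\mb y'}^2\leq\Phi(\mb Z')-\Phi^*\qquad\text{for every feasible }\mb Z'.
\end{align}

\paragraph{Conclusion}
For $\mb v\in\Sigma_{\mc S}$, the matrix $\mb Z_{\mb v}$ is feasible and
$\Phi(\mb Z_{\mb v})=\nt{\mb z-\mb D\mb v}^2$. Inserting it into \eqref{eq:growth} and using
$\Phi^*\geq0$ proves part~(a).

\subsection{Lower bounds}

Choose $\mb s,\mb s'\in\mc S$ such that $\mb t=\min\{\mb s+\mb s',\mb N\}$ is nonzero and
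$\delta(\mb t)=\delta$. Take $\mb D$ and $\mb h$ from Lemma~\ref{lem:ric}. Since
$\mb t\leq\mb s+\mb s'$, every multiple $c\mb h$ can be written as $\mb w-\mb w'$ with $\mb w$
being $\mb s$-sparse and $\mb w'$ being $\mb s'$-sparse.

If $\delta\geq1$, then $\mb D\mb h=\mb 0$, which proves (c). If $\delta<1$, take
$c=2\varepsilon/\sqrt{1-\delta}$. The point $\mb z=\mb D(\mb w+\mb w')/2$ lies at distance
$\varepsilon$ from both $\mb D\mb w$ and $\mb D\mb w'$. Any estimate computed from $\mb z$ is at
distance at least $c/2$ from $\mb w$ or from $\mb w'$. This proves (b).

\subsection{Completion to a pair of orthonormal bases}\label{app:onb}

Let $[\,\mb A\ \mb B\,]\in\DD(\bmu)$ with $\mu_a=\mu_b=0<\mu_m$. Pad $\mb A^H\mb B$ with zeros to
an $r\times r$ matrix $\mb T$. Its spectral norm is at most one, so the Halmos dilation
\cite{Halmos}
\begin{align*}
\mb J=\begin{bmatrix}\mb T&(\mb I-\mb T\mb T^H)^{1/2}\\
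(\mb I-\mb T^H\mb T)^{1/2}&-\mb T^H\end{bmatrix}
\end{align*}
is unitary. For an odd prime $p>r$, let $\mb F$ be the unitary $p$-point Fourier matrix and
$\mb F'=\diag(e^{2\pi\mathrm i k^2/p})_{k=0}^{p-1}\,\mb F$. All entries of $\mb F$, $\mb F'$, and
$\mb F\mb F'$ have modulus $p^{-1/2}$; for $\mb F\mb F'$ this is the evaluation of quadratic Gauss
sums. The matrix
\begin{align*}
\mb U=\diag(\mb I_r,\mb F)\,\diag(\mb J,\mb I_{p-r})\,\diag(\mb I_r,\mb F')
\end{align*}
is unitary with upper-left block $\mb T$. By the Cauchy--Schwarz inequality, the entries of its two
off-diagonal blocks have modulus at most $\sqrt{r/p}$. Its lower-right block is
$\mb F\mb F'-\mb F\diag(\mb I_r+\mb T^H,\mb 0)\mb F'$, whose entries have modulus at most
$p^{-1/2}+2r/p$. For large $p$, the pair $[\,\mb I\ \mb U\,]$ therefore belongs to $\DD(\bmu)$, and
it contains a sub-dictionary with the same Gram matrix as $[\,\mb A\ \mb B\,]$. Our lower bounds
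depend only on that Gram matrix.

\section{Proof of Theorem~\ref{thm:approx}}\label{app:approx}

Throughout, we write $n=n_w$, $g=1-\delta$, and $\kappa=\min\{1,\delta/(ng)\}$, so that
$C_*=\sqrt{\kappa/g}$.

\subsection{Prerequisites}

\paragraph{Bound on the coherence}
Placing $n$ entries in each of two blocks $k\neq\ell$ shows that $\delta\geq n\mu_{k\ell}$. Placing
$2n$ entries in block $k$ shows that $\delta\geq(2n-1)\mu_{kk}\geq n\mu_{kk}$. Thus
\begin{align}\label{eq:mud}
0<\mu_d\leq\delta/n\leq\kappa .
\end{align}

\paragraph{Growth of $\delta_q$}
The ratio $\delta_q/(q-1)$ is non-increasing for $q\geq2$, by the following standard averaging
argument. Let $q\geq3$, choose $\mb t$ with $|\mb t|=q$ and $\delta(\mb t)=\delta_q$, and let $\mb u$
be a real unit eigenvector of $\mb H=\mb H(\mb t)$ for $\delta_q$. Let $\mb u^{(i)}$ be $\mb u$ with
its $i$th entry set to zero. Since $\mb H$ has zero diagonal,
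\begin{align}\label{eq:avg}
(q-2)\delta_q=\sum_i(\mb u^{(i)})^T\mb H\mb u^{(i)}\leq\delta_{q-1}\sum_i\nt{\mb u^{(i)}}^2
=(q-1)\delta_{q-1}.
\end{align}

\subsection{Bounding the recovery error}

By \eqref{eq:avg} and the choice of $m$,
\begin{align*}
\delta_{2(n+m)}\leq\delta\Big(1+\frac{2m}{2n-1}\Big)\leq\delta+\frac g2=1-\frac g2 .
\end{align*}
So Theorem~\ref{thm:main}(a) applies with $\gamma=g/2$. Let $\mb v$ keep the $\min\{n+m,N\}$ largest
entries of $\mb w$, and put $\mb r=\mb w-\mb v$ and $\sigma=\no{\mb w-\mb w_{\mc W}}$. Then
$\no{\mb r}\leq\sigma$ and $\max_i|r_i|\leq\sigma/(m+1)$. Since $m+1\geq\max\{1,ng/(4\delta)\}$, we
obtain, with \eqref{eq:mud},
\begin{align*}
\nt{\mb r}^2\leq\frac{\sigma^2}{m+1}\leq4\kappa\sigma^2,\qquad
\nt{\mb D\mb r}^2\leq\nt{\mb r}^2+\mu_d\no{\mb r}^2\leq5\kappa\sigma^2 .
\end{align*}
Finally, \eqref{eq:main} yields
\begin{align*}
\nt{\hat{\mb w}-\mb w}\leq\sqrt{2/g}\,\big(\varepsilon+\nt{\mb D\mb r}\big)+\nt{\mb r}
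\leq\sqrt{2/g}\;\varepsilon+(\sqrt{10}+2)\,C_*\sigma,
\end{align*}
and $\sqrt{10}+2<6$. This proves (a).

\subsection{Lower bound}

We use the null-space argument of Cohen, DeVore, and Dahmen \cite{CDD}. Suppose that
$\mb D\mb h=\mb 0$ and $\mb h=\mb v-\mb v'+\mb r$ with $n$-sparse $\mb v,\mb v'$. The vectors $\mb v'$
and $\mb v+\mb r$ produce the same observation, and the decoder must return $\mb v'$. Therefore
\begin{align}\label{eq:nsp}
\nt{\mb h}\leq C\no{\mb r}.
\end{align}
Fix $\mb t$ with $|\mb t|=2n$ and $\delta(\mb t)=\delta$.

\paragraph{The case $\delta\leq1/2$}
Let $q=\lceil1/\delta\rceil\leq2/\delta$. Since $\mb K(q\mb t)\geq q\mb K(\mb t)$ entrywise, we have
$\delta(q\mb t)\geq1$. Lemma~\ref{lem:ric} provides a dictionary and a null vector $\mb h\neq\mb 0$
with at most $2nq$ nonzero entries. Taking $\mb r=\mb h$ in \eqref{eq:nsp} and using $g\geq1/2$ gives
\begin{align*}
C\geq(2nq)^{-1/2}\geq\tfrac12\sqrt{\delta/n}\geq C_*/4 .
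\end{align*}

\paragraph{The case $\delta>1/2$}
The matrix $\mb G_0=\mb I-\mb H(\mb t)$ is positive definite. By the Perron--Frobenius theorem,
$\mb H(\mb t)$ has a non-negative unit eigenvector $\mb u$ for $\delta$, and
$\mb G_0\mb u=g\mb u$. Let $u_i\geq(2n)^{-1/2}$ be its largest entry, and define
$\mb c\in\mathbb R^{2n}$ by $c_j=\mu_{k(i)k(j)}$ for all $j$, including $j=i$. Then
\begin{align}\label{eq:c}
\mb c^T\mb u\geq[\mb H(\mb t)\mb u]_i\geq\frac{\delta}{\sqrt{2n}},\qquad
\nt{\mb c}^2\leq2n\mu_d^2\leq\frac{2\delta^2}{n}.
\end{align}
Consequently, $a=\mb c^T\mb G_0^{-1}\mb c$ satisfies
$a\geq(\mb c^T\mb u)^2/g\geq\delta^2/(2ng)$. Put $q=\lceil1/a\rceil$ and
$\vartheta=(aq)^{-1/2}\leq1$, and consider
\begin{align*}
\mb G=\begin{bmatrix}\mb G_0&-\vartheta\,\mb c\mb 1_q^T\\
-\vartheta\,\mb 1_q\mb c^T&\mb I_q\end{bmatrix},\qquad
\mb h=\begin{bmatrix}\vartheta q\,\mb G_0^{-1}\mb c\\ \mb 1_q\end{bmatrix}.
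\end{align*}
The Schur complement of $\mb G_0$ is $\mb I_q-\mb 1_q\mb 1_q^T/q\succeq\mb 0$, so $\mb G$ is a Gram
matrix. Assigning the $q$ new columns to block $k(i)$, and filling empty blocks with orthogonal
columns, gives a dictionary in $\DD(\bmu)$. Direct multiplication shows that $\mb G\mb h=\mb 0$.
Let $\mb r$ consist of the last $q$ entries of $\mb h$. Then \eqref{eq:nsp} gives
$C\geq\vartheta\nt{\mb G_0^{-1}\mb c}$.

If $a\leq1$, then $aq\leq1+a\leq2$, and by \eqref{eq:c},
\begin{align*}
C\geq\frac{\mb c^T\mb u}{\sqrt2\,g}\geq\frac{\delta}{2g\sqrt n}
\geq\frac1{2\sqrt2}\,\frac{\sqrt{\delta/n}}{g}\geq\frac{C_*}4 .
\end{align*}
If $a>1$, then $q=1$ and $\vartheta=a^{-1/2}$. Since $a\leq\nt{\mb c}\nt{\mb G_0^{-1}\mb c}$,
\begin{align*}
C\geq\frac{\sqrt a}{\nt{\mb c}}\geq\frac1{2\sqrt g}\geq\frac{C_*}2 .
\end{align*}
This proves (b).

\section{Proof of Theorem~\ref{thm:wbp}}\label{app:wbp}

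\subsection{Prerequisites}

Let $\mb h=\hat{\mb w}-\mb w$ and $\sigma=\nw{\mb w-\mb w_{\mc W}}$. Define
$\bm\alpha,\bm\beta,\bm\xi\in\mathbb R^L$ by
\begin{align*}
\alpha_k=\no{\mb h_{\mc I_k}},\qquad\beta_k=\no{\mb h_{\mc W\cap\mc I_k}},\qquad
\xi_k=\no{(\mb G\mb h)_{\mc W\cap\mc I_k}},
\end{align*}
and put $U=\blam^T\bm\beta$ and $T=\blam^T(\bm\alpha-\bm\beta)$.

\paragraph{Tube and cone constraints}
Both $\mb w$ and $\hat{\mb w}$ are feasible, so $\nt{\mb D\mb h}\leq\varepsilon+\eta$. Moreover,
$\nw{\mb w_{\mc W}}+\sigma\geq\nw{\hat{\mb w}}\geq\nw{\mb w_{\mc W}}-U+T-\sigma$, which gives
\begin{align}\label{eq:cone}
T\leq U+2\sigma .
\end{align}

\paragraph{Relation between $\mb P$ and $\delta$}
Let $\mb S=\diag(s_k)$ and $\mb E=\diag(1+\mu_{kk})$. For $c\in\{1,2\}$, the matrices
$\mb I-\mb K(c\mb s)$ and $\mb E-c\,\mb S^{1/2}\bmu\mb S^{1/2}$ differ only in rows with $s_k=0$.
In both matrices, such a row has a positive diagonal entry and no other nonzero entry. Also,
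$\mb P=\mb E^{-1}\mb S\bmu$ has the same eigenvalues as the symmetric non-negative matrix
$\mb E^{-1/2}\mb S^{1/2}\bmu\mb S^{1/2}\mb E^{-1/2}$. Hence
\begin{align}\label{eq:equiv}
\delta(c\mb s)<1\quad\Longleftrightarrow\quad\rho(\mb P)<1/c .
\end{align}

\subsection{Bounding the weighted $\ell_1$ error}

For $i\in\mc I_k$, the $i$th row of $\mb G\mb h$ gives
$(1+\mu_{kk})|h_i|\leq|[\mb G\mb h]_i|+[\bmu\bm\alpha]_k$. Summing over $i\in\mc W\cap\mc I_k$ yields
$\bm\beta\leq\mb P\bm\alpha+\bm\xi$, that is,
\begin{align*}
(\mb I-\mb P)\bm\beta\leq\mb P(\bm\alpha-\bm\beta)+\bm\xi .
\end{align*}
The row vector $\blam^T(\mb I-\mb P)^{-1}=\blam^T+\blam^T(\mb I-\mb P)^{-1}\mb P$ is non-negative and
at most $(1+\theta)\blam^T$. Multiplying by it gives $U\leq\theta T+(1+\theta)\blam^T\bm\xi$.
Together with \eqref{eq:cone}, this implies
$(1-\theta)T\leq2\sigma+(1+\theta)\blam^T\bm\xi$, and hence
\begin{align}\label{eq:l1}
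\blam^T\bm\alpha=T+U\leq(1+\theta)(T+\blam^T\bm\xi)
\leq\frac{2(1+\theta)}{1-\theta}\,(\sigma+\blam^T\bm\xi).
\end{align}
By \eqref{eq:equiv} we have $\delta(\mb s)<1$. By Lemma~\ref{lem:ric}, the columns of $\mb D$ in
$\mc W$ then form a matrix of spectral norm at most $\sqrt2$. The Cauchy--Schwarz inequality gives
\begin{align}\label{eq:xi}
\blam^T\bm\xi\leq\Big(\sum_k\lambda_k^2s_k\Big)^{1/2}\nt{(\mb G\mb h)_{\mc W}}
\leq\Big(2\sum_k\lambda_k^2s_k\Big)^{1/2}(\varepsilon+\eta).
\end{align}

\subsection{Bounding the recovery error}

As in \cite{CWX,SB}, expanding $\nt{\mb D\mb h}^2$ and bounding the off-diagonal terms gives
\begin{align*}
\nt{\mb h}^2\leq\nt{\mb D\mb h}^2+\bm\alpha^T\bmu\bm\alpha
\leq(\varepsilon+\eta)^2+\chi^2(\blam^T\bm\alpha)^2 .
\end{align*}
Thus $\nt{\mb h}\leq\varepsilon+\eta+\chi\blam^T\bm\alpha$. Inserting \eqref{eq:l1} and \eqref{eq:xi}
proves the error bound.

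\subsection{Choosing the weights}

If $\delta(2\mb s)<1$, then $\rho(\mb P)<1/2$ by \eqref{eq:equiv}. For $r\in(\rho(\mb P),1/2)$, the
vector $\blam^T=\mb 1^T\sum_{j\geq0}(\mb P/r)^j$ is positive and satisfies
$\blam^T\mb P=r(\blam^T-\mb 1^T)\leq r\blam^T$. Therefore
\begin{align*}
\blam^T(\mb I-\mb P)^{-1}\mb P=\sum_{j\geq1}\blam^T\mb P^j\leq\frac r{1-r}\,\blam^T,
\end{align*}
which completes the proof.

\end{document}
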